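\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\wt}{\widetilde}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\db}{\overline{\partial}}
\newcommand{\pos}[1]{[\![#1]\!]}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\newcommand{\Id}{\mathrm{Id}}

\numberwithin{equation}{section}

\begin{document}

\title[Higgs sheaves and closed positive currents]{Yang--Mills equation
for Higgs sheaves polarized by an arbitrary closed positive current}
\author{Claude}
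\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C07, 32L05, 32U40}

\keywords{Higgs sheaf, Kobayashi--Hitchin correspondence,
non-pluripolar product, polystability}


\begin{abstract}
We prove the Kobayashi--Hitchin correspondence for Higgs sheaves on a
compact K\"ahler manifold when the K\"ahler form is replaced by any
closed positive $(1,1)$--current of nonzero non-pluripolar volume. No
regularity or strict positivity of the current is required, and its
class need not be nef. As an application, polystability with respect to
such a current is preserved by tensor products.
\end{abstract}
\maketitle

\section{Introduction}

By the work of Donaldson, Uhlenbeck--Yau, Hitchin and Simpson
\cite{Do,UY,Hit,Si}, a stable Higgs bundle on a compact K\"ahler
manifold carries a hermitian Yang--Mills--Higgs metric. Bando and Siu
\cite{BS} treated reflexive sheaves, and Biswas and Schumacher
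\cite[Theorem 3.1]{BiS} proved existence and uniqueness for stable
Higgs sheaves.

Later work allowed the polarization to degenerate. Normal varieties are
treated in \cite{Ch,CGN,Pa}, and Higgs sheaves on klt spaces in
\cite{ZZZ}. Closest to the present paper are the results of Jinnouchi
\cite{Ji1,Ji2}, who obtains the correspondence, without Higgs field,
for \textit{adapted} currents in a nef and big class. These currents
are K\"ahler forms on the ample locus, and they are limits of K\"ahler
forms whose volume densities are bounded in $L^p$, $p>1$. To our
knowledge, in all these results the polarization is smooth and positive
definite on a Zariski open set, so that the equation is elliptic there.

We remove these hypotheses. Let $T$ be any closed positive
$(1,1)$--current on a compact K\"ahler manifold of dimension $n$, and
consider the equation
\begin{equation}\label{hym}
\ii(F_h+[\varphi,\varphi^*])\wedge\langle T^{n-1}\rangle
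=\lambda\cdot\Id\,\langle T^n\rangle\, ,
\end{equation}
where the brackets denote non-pluripolar products. Assume only that
$\langle T^n\rangle\neq0$. Theorem \ref{main} says that \eqref{hym} has
an admissible weak solution exactly when the Higgs sheaf is polystable,
and a solution unique up to scale exactly when it is stable. The
assumption on $T$ cannot be dropped (Remark \ref{sharp}). For a
K\"ahler form the solution is the metric of \cite{BiS}. For general $T$
admissibility is a growth condition, and we make no assertion about the
square integrability of the full curvature.

The theorem covers the currents with minimal singularities in every big
class, and the Green currents of endomorphisms of $\mathbb P^n$. The
equation may be elliptic nowhere. For $T=dd^c\log\max_a|z_a|$ on
$\mathbb P^n$, for instance, it lives on a set of real dimension $n+1$,
and its right-hand side is carried by a real $n$--torus.

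No Sobolev or mean value inequality is at our disposal. The substitute
is Proposition \ref{transfer}, which uses the heat equation to transport
a bound on Donaldson's functional from one K\"ahler potential to
another, with an error controlled by the sup norm of their difference.
It grows out of Donaldson's comparison of the functionals of a surface
and of a curve on it \cite{Do}. It lets us move $T$ to a current for
which the regularity theorem of Uhlenbeck and Yau applies. We also use
the perturbed equation of \cite{UY}, Simpson's rescaling argument
\cite[\S5]{Si}, the Dirichlet forms of Fukushima and Okada \cite{FO},
and truncations as in the theory of entropy solutions \cite{Be}.

\section{Higgs sheaves and $T$--admissible metrics}

Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension
$n$, and write $dd^c=\ii\partial\db$. Let $T$ be a closed positive
$(1,1)$--current on $X$. The products $\langle T^p\rangle$ are closed
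positive currents which put no mass on pluripolar sets, and they are
local in the plurifine topology \cite[\S1]{BEGZ}. Set
$$
\Theta=\langle T^{n-1}\rangle,\qquad \mu=\langle T^n\rangle,\qquad
\nu=\omega\wedge\Theta,\qquad m=\mu+\nu\, .
$$
\textit{We assume throughout that $\mu(X)>0$.} The words ``a.e.'' and
``in measure'' refer to $m$ unless stated otherwise. A
\textit{modification} is a composition of blow-ups with smooth centers.
On a modification we use the pull-back of $T$. Outside an analytic set
this changes neither $\Theta$ nor $\mu$, and it replaces $m$ by an
equivalent finite measure.

Let $(\cE,\varphi)$ be a Higgs sheaf of rank $r$. Thus $\cE$ is coherent
and torsionfree, $\varphi:\cE\to\Omega^1_X\otimes\cE$ is
$\cO_X$--linear, and $\varphi\wedge\varphi=0$. By Hironaka's theorem
there is a modification $\pi$, biholomorphic over the locally free
locus, for which $E=\pi^*\cE/\text{torsion}$ is locally free. It
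inherits a Higgs field, and its saturated Higgs subsheaves correspond to
those of $\cE$. Each such subsheaf $\cF$ defines a subbundle $F$ on a
further modification, and we put
$$
\deg_T\cF=2\pi c_1(F)\cdot\{\Theta\},\qquad
e(\cF)=\deg_T\cF-\frac{\rk\cF}{r}\deg_T\cE\, .
$$
These numbers do not depend on the modification, because $\Theta$ has no
mass on analytic sets. The constant in \eqref{hym} is
$\lambda=\deg_T\cE/(r\mu(X))$.

\begin{definition}
The Higgs sheaf is \textit{$T$--stable} if $e(\cF)<0$ for all saturated
Higgs subsheaves with $0<\rk\cF<r$. It is \textit{$T$--polystable} if on
some modification there are $T$--stable Higgs subbundles $E_a\subset E$,
with $e(E_a)=0$, such that $\bigoplus E_a\to E$ is generically an
isomorphism.
\end{definition}

If $T$ has bounded potentials and lies in a K\"ahler class, then
$\{\Theta\}=\{T\}^{n-1}$ on every modification. In that case these are
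the usual stability and polystability of $(\cE^{\vee\vee},\varphi)$.

From now on we replace $X$ by a modification and work with the Higgs
bundle $(E,\varphi)$ and a smooth background metric $h_0$ on it.

For a complex $1$--form $a$ define a semipositive $(1,1)$--form and a
seminorm by
$$
\pos a=\ii a^{1,0}\wedge\overline{a^{1,0}}
+\ii\overline{a^{0,1}}\wedge a^{0,1},\qquad
|a|^2\,\nu=\pos a\wedge\Theta\, .
$$
Forms are identified if their difference has seminorm zero
$\nu$--a.e. Let $L^2(\Theta)$ be the resulting Hilbert space. Given a
hermitian bundle with a smooth unitary connection $\nabla$, let $W$ be
the space of a.e.\ limits $\xi$ of uniformly bounded sequences of smooth
sections $\xi_j$ for which $\nabla\xi_j$ converges in $L^2(\Theta)$.
Since $\Theta$ is closed, integration by parts against smooth forms
shows that $\nabla\xi:=\lim\nabla\xi_j$ depends only on $\xi$. For real
functions put $\cD(f)=\int|\partial f|^2d\nu$.

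The following rules are proved as for ordinary Sobolev spaces (cf.\
\cite{FO}). The space $W$ is stable under smooth fiber maps and under
piecewise $C^1$ functions of one real variable, with the chain rule. We
have $\nabla\xi=0$ a.e.\ on $\{\xi=0\}$. If $\xi_j\in W$ are uniformly
bounded, converge in measure to $\xi$, and have derivatives bounded in
$L^2(\Theta)$, then $\xi\in W$ and $\nabla\xi_j\to\nabla\xi$ weakly.

\begin{lemma}\label{cutoff}
Let $D$ be an effective divisor with defining section $t_D$, let
$\rho=\log|t_D|^2\le0$ for a smooth metric on $\cO(D)$, and let
$\theta_k=(1+\rho/k)_+$. Then $k\cD(\theta_k)$ is bounded. It tends to
zero if $\deg_T\cO(D)=0$.
\end{lemma}

\begin{proof}
Off $D$ we have $dd^c\rho=-\gamma$, where $\gamma$ is smooth and
represents $2\pi c_1(\cO(D))$. Take a smooth convex function $G$,
constant on $(-\infty,-2]$, with $G''\ge1$ on $[-1,0]$. As
$\int dd^cG(\rho/k)\wedge\Theta=0$,
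\[
k\cD(\theta_k)\le\int G'(\rho/k)\,\gamma\wedge\Theta
\longrightarrow G'(0)\deg_T\cO(D)\, .\qedhere
\]
\end{proof}

Applying this to exceptional divisors, we see that $W$ is unchanged
under modifications.

Two metrics are related by $h'=he^\sigma$ with $\sigma$ selfadjoint for
both. The pointwise distance $d(h,h')=|\sigma|_h$ is that of a complete
simply connected manifold of nonpositive curvature. In particular
$|s-s'|\le d(h_0e^s,h_0e^{s'})$. As in \cite[\S3]{Si}, set
$$
D''=\db+\varphi,\qquad D'_h=\partial_h+\varphi^*,\qquad
\wt F_h=(D'_h+D'')^2\, .
$$
Then $\wt F_h^{1,1}=F_h+[\varphi,\varphi^*]$ and
$\wt F_{hg}=\wt F_h+D''(g^{-1}D'_hg)$.

At a given point choose an $h$--orthonormal eigenbasis of $\sigma$, with
eigenvalues $\lambda_i$. Let $a_{ij}$ be the entries of $D''\sigma$, and
define
$$
q_h(\sigma)=\sum_{i,j}\Psi(\lambda_i-\lambda_j)\pos{a_{ij}},\qquad
\Psi(x)=\frac{e^x-x-1}{x^2}=\int_0^1(1-t)e^{tx}dt\, .
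$$
This is a quadratic form in $D''\sigma$ whose coefficients are smooth in
$\sigma$. We write $q=q_{h_0}$. We recall the properties of the
Bott--Chern form
$$
B(h,he^\sigma)=\ii\tr(\sigma\wt F_h)^{1,1}+q_h(\sigma)
$$
from \cite[\S1]{Do} and \cite[\S5]{Si}. Modulo the images of $\partial$
and $\db$, the form $B(h,h')$ equals
$\int\ii\tr(h_t^{-1}\dot h_t\wt F_{h_t})^{1,1}dt$ along any smooth path
from $h$ to $h'$. By the Bianchi identity it follows that
\begin{equation}\label{bc}
dd^cB(h,h')=\Delta_{h'}-\Delta_h,\qquad
\Delta_h:=\tfrac12\tr(\wt F_h\wedge\wt F_h)^{2,2}\, .
\end{equation}

For $0<k\le\infty$ let $\sigma^{(k)}=\min(1,k/|\sigma|)\,\sigma$ be the
radial truncation.

\begin{lemma}
Let $t\in[0,1]$ be a constant, and let $c$ be a function with values in
$[0,1]$. Then
\begin{gather}
q_h(t\sigma)\le t\,q_h(\sigma),\qquad
q_h(c\sigma)\le2c\,q_h(\sigma)+|\sigma|^2\pos{\partial c},\label{q1}\\
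q_h(\sigma)\ge\tfrac12\pos{\partial|\sigma|},\label{q2}\\
q_h(\sigma)\ge q_h(\sigma^{(k)})+q_h(\sigma-\sigma^{(k)}),\label{q3}\\
\ii\tr(e^{-\sigma}D'_he^\sigma\wedge D''\sigma^{(k)})^{1,1}
\ge q_h(\sigma^{(k)}).\label{q4}
\end{gather}
Moreover, $\tr(\sigma^{(k)}e^{-\sigma}D'_he^\sigma)
=\min(|\sigma|,k)\,\partial|\sigma|$, and $q_h(t\sigma)$ is convex in
$t$.
\end{lemma}

\begin{proof}
The off-diagonal entries of $D''(c\sigma)$ are $ca_{ij}$. For these,
\eqref{q1} and \eqref{q3} follow from $c^2\Psi(cx)\le c\Psi(x)$, which
holds because $t^2\Psi(tx)$ is convex in $t$. On the left of \eqref{q4}
the coefficient of $\pos{a_{ij}}$ is $c(e^x-1)/x\ge c\Psi(x)$, where
$x=\lambda_i-\lambda_j$ and $c=\min(1,k/|\sigma|)$.

The diagonal entries of $D''(c\sigma)$ are $ca_{ii}+\lambda_i\db c$, and
they have weight $\Psi(0)=\frac12$. This completes \eqref{q1}. The vector
$(a_{ii})_i$ splits orthogonally into a radial part along
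$(\lambda_i)_i$, with component $\db|\sigma|$, and a tangential part.
This gives \eqref{q2} and the trace identity. Where $|\sigma|>k$, the
truncation kills the radial part and multiplies the tangential part by
$c$. So \eqref{q3} and \eqref{q4} reduce to $c^2+(1-c)^2\le1$ and
$c\ge c^2/2$.
\end{proof}

Define a bounded section $K_0$ by
$K_0\,m=\ii\wt F_{h_0}\wedge\Theta-\lambda\,\Id\,\mu$. Then
$\int\tr K_0\,dm=0$. For $h=h_0e^s$ with $s\in W$, and for a section
$\xi\in W$ of $\End E$, put $a_h=e^{-s}D'_{h_0}e^s$ and
\begin{align*}
L_h(\xi)&=\int\tr(K_0\xi)\,dm+\int\ii\tr(a_h\wedge D''\xi)\wedge\Theta,\\
M(h)=M(s)&=\int\tr(K_0s)\,dm+Q(s),\qquad Q(s)=\int q(s)\wedge\Theta\, .
\end{align*}
For smooth $h$, the number $L_h(\xi)$ is the integral of $\xi$ against
the difference of the two sides of \eqref{hym}. In particular $L_h$ does
not depend on $h_0$. The identities
\begin{gather}
M(he^\sigma)=M(h)+L_h(\sigma)+\int q_h(\sigma)\wedge\Theta,
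\label{cocycle}\\
L_{he^\sigma}(\xi)-L_h(\xi)
=\int\ii\tr(e^{-\sigma}D'_he^\sigma\wedge D''\xi)\wedge\Theta
\label{diff}
\end{gather}
hold for smooth data, and hence in $W$ by approximation.

\begin{definition}\label{adm}
An a.e.\ defined measurable metric $h=h_0e^s$ is
\textit{$T$--admissible} if there are functions $\eta_k\in W$, with
$0\le\eta_k\le1$, and a constant $C$ such that:
\begin{itemize}
\item[$\mathbf{A_1}$:] on $\{\eta_k>0\}$, $s$ agrees with a selfadjoint
element of $W$ of sup norm at most $Ck$;
\item[$\mathbf{A_2}$:] $\eta_k\to1$ in measure, and $k\cD(\eta_k)\to0$.
\end{itemize}
Such a metric has \textit{mean curvature} $K$ if
$\|K\|_1:=\int|K|_h\,dm<\infty$ and
$$
L_h(\eta_k\xi)=\int\eta_k\tr(K\xi)\,dm
\qquad\text{for all $k$ and all $\xi\in W$.}
$$
It is a \textit{hermitian Yang--Mills--Higgs metric} if this holds with
$K=0$.
\end{definition}

By locality, $a_h$ is defined a.e.\ and $L_h(\eta_k\xi)$ makes sense.
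The definition depends neither on $h_0$ nor on the modification. The
mean curvature does not depend on the $\eta_k$: given other cutoffs
$\eta'_l$, test with $\eta_k\eta'_l\xi$ and let $k\to\infty$. By taking
products, we can use the same cutoffs for finitely many metrics. If
$s\in W$, we can take $\eta_k=1$.

\section{Heat equation and change of the potential}

We can now state the main result.

\begin{theorem}\label{main}
Let $T$ be a closed positive $(1,1)$--current with
$\langle T^n\rangle\ne0$ on a compact connected K\"ahler manifold of
dimension $n$, and let $(\cE,\varphi)$ be a Higgs sheaf on it.
\begin{enumerate}
\item There is a $T$--admissible hermitian Yang--Mills--Higgs metric if
and only if $(\cE,\varphi)$ is $T$--polystable. Any two such metrics
have the same connection along $\Theta$, that is, $a_h=a_{h'}$.
\item The Higgs sheaf is $T$--stable if and only if such a metric exists
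and is unique up to a constant factor. The metric is then smooth on
every open set on which $\cE$ is locally free and $T$ is a K\"ahler
form.
\item If $T$ is a K\"ahler form and $(\cE,\varphi)$ is stable, this
metric is the admissible metric of \cite[Theorem 3.1]{BiS}.
\end{enumerate}
\end{theorem}

The proof will be completed in Section \ref{poly}. It rests on the
following estimate, in which all forms are smooth.

Let $Y\to X$ be a modification, and pull back $\omega$, $E$, $\varphi$
and $h_0$ to $Y$. Let $\alpha_t=\alpha_0+t\,dd^cv$, $0\le t\le1$, be
K\"ahler forms on $Y$ such that, for some $R,\Lambda\ge1$,
$$
\alpha_1\ge\tfrac12\alpha_0,\qquad |v|\le R,\qquad
\int_Y(\omega+\alpha_0)^n\le\Lambda,\qquad
V:=\int_Y\alpha_0^n\ge\Lambda^{-1}.
$$
Write $Q_t(s)=\int_Yq(s)\wedge\alpha_t^{n-1}$.

\begin{proposition}\label{transfer}
There are constants $A_0,C\ge1$, depending only on $\Lambda$ and on
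$(X,\omega,E,\varphi,h_0)$, with the following property. Let $A\ge A_0$
and $\tau\ge1$, and let $s_1$ be a Lipschitz selfadjoint section on $Y$
with $|s_1|\le\tau$. Then there is a Lipschitz selfadjoint section $s_2$
with $|s_2|\le3\tau$ and
$$
Q_1(s_2)+\frac A2\int_Y|s_2-s_1|\,\alpha_0^n
\le2Q_0(s_1)+C(\tau+A^2R)\, .
$$
\end{proposition}

\begin{proof}
For $n=1$ take $s_2=s_1$. Let $n\ge2$. For $\xi\in\{0,s_1\}$ set
$$
J_t^\xi(s)=\int_YB(h_0,h_0e^s)\wedge\alpha_t^{n-1}
+A\int_Y|s-\xi|\,\alpha_0^n,\qquad N^\xi(t)=\inf_sJ^\xi_t(s)\, .
$$
The infima over smooth and over Lipschitz sections agree. The first
integral is the sum of $Q_t(s)$ and a linear term bounded by
$C_0\int|s|\,\omega\wedge\alpha_t^{n-1}$.

Let $\kappa=V^{-1}\int\omega\wedge\alpha_0^{n-1}$. The form
$\omega\wedge\alpha_t^{n-1}-\kappa\alpha_0^n$ is exact. By \eqref{q2},
its integral against $|s|$ is at most a multiple of $Q_t(s)^{1/2}$.
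Hence $N^\xi(t)$ is finite once $A\ge C_0\kappa$, and we fix $A_0$
accordingly. No uniform lower bound for $N^\xi(t)$ will be needed. We
claim that
\begin{equation}\label{lip}
|N^\xi(1)-N^\xi(0)|\le CA^2R\, .
\end{equation}

Fix $t$, and define $\Phi_h$ by
$\Phi_h\alpha_t^n=\ii\wt F_h\wedge\alpha_t^{n-1}$. The heat equation
$h^{-1}\dot h=-\Phi_h$ has a solution for all time for any smooth
initial metric, with no stability assumption \cite[\S6]{Si}; its trace
part is a linear heat equation. Let $\|\cdot\|$ be the norm of
$L^2(\alpha_t^n)$. Along the flow $|\dot s|\le|\Phi_h|_h$. Since
$\alpha_0^n\le2^n\alpha_t^n$, the time derivative of $J_t^\xi$ is at most
$$
-\|\Phi_h\|^2+2^nAV^{1/2}\|\Phi_h\|\, .
$$
This is at most $-1$ as long as $\|\Phi_h\|\ge2^nAV^{1/2}+1$. As
$J^\xi_t$ is bounded below, any smooth metric can therefore be replaced
by one with $\|\Phi_h\|\le CA$ without increasing $J_t^\xi$.

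We now use the Chern--Weil identity
$$
|\wt F_h|^2\alpha_t^n
=c_1\Delta_h\wedge\alpha_t^{n-2}+c_2|\Phi_h|^2\alpha_t^n,
$$
where $c_1,c_2>0$ depend only on $n$ (cf.\ \cite[Proposition 3.4]{Si}).
By \eqref{bc},
$$
\int\Delta_h\wedge\alpha_t^{n-2}=\int\Delta_{h_0}\wedge\alpha_t^{n-2}
\le C\int\omega^2\wedge\alpha_t^{n-2}\le C\, .
$$
So the new metric satisfies $\int|\Delta_h|_{\alpha_t}\alpha_t^n\le CA^2$.
Again by \eqref{bc},
$$
J^\xi_{t'}(s)-J^\xi_t(s)=(t'-t)\int_Yv\,(\Delta_h-\Delta_{h_0})\wedge
\sum_{p=0}^{n-2}\alpha_t^p\wedge\alpha_{t'}^{n-2-p}\, .
$$
If $\alpha_{t'}\le2\alpha_t$, the right-hand side is at most
$CA^2R|t'-t|$. Thus $N^\xi(t')\le N^\xi(t)+CA^2R|t'-t|$ whenever
$|t'-t|$ is small enough. Subdividing $[0,1]$ proves \eqref{lip}.

Next we compare the two infima at $t=0$. Given $s$, put
$$
c=(1-|s|/2\tau)_+,\qquad \wt s=cs_1+(s-s^{(2\tau)})\, .
$$
At each point one of the two summands vanishes. By \eqref{q1} and
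\eqref{q2}, $q(cs_1)\le2q(s_1)+\frac12q(s^{(2\tau)})$. Hence
$q(\wt s)\le2q(s_1)+q(s)$ by \eqref{q3}. Also $|\wt s-s|\le3\tau$ and
$|\wt s-s_1|\le|s|$. Therefore
\begin{equation}\label{glue}
N^{s_1}(0)\le N^0(0)+2Q_0(s_1)+C\tau\, .
\end{equation}

Finally choose $s$ with $J_1^{s_1}(s)\le N^{s_1}(1)+1$, and let
$s_2=s^{(3\tau)}$. Then $|s-s_1|\ge\frac12|s_2-s_1|+|s-s_2|$. Together
with \eqref{q3} this gives
$$
N^{s_1}(1)+1\ge Q_1(s_2)-C\tau+\frac A2\int|s_2-s_1|\,\alpha_0^n
+J_1^0(s-s_2)\, .
$$
The last term is at least $N^0(1)$. Now apply \eqref{lip} for both
values of $\xi$, and then \eqref{glue}.
\end{proof}

\section{Higgs subsheaves as limits of metrics}

We first approximate $T$. Write $T=\beta+dd^cu$ with $\beta$ smooth and
$u\le-2$. We use two results from pluripotential theory.

First, since $\mu(X)>0$, there is a quasi-plurisubharmonic (quasi-psh)
function $\psi\le u$ such that $\beta+dd^c\psi$ dominates a K\"ahler
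form. This is \cite[Proposition 3.6]{DX}, a consequence of
\cite[Lemma 4.3]{DDL}. After scaling $\omega$ we have
$\beta+dd^c\psi\ge2\omega$.

Second, Demailly's regularization theorem (\cite[Theorem 3.2]{DP}, see
also \cite[\S2.3]{DX}) gives sequences $u'_l\downarrow u$ and
$\psi_l\downarrow\psi$, bounded above by $-1$, with
$$
\beta+dd^cu_l'\ge-\epsilon_l\omega,\qquad
\beta+dd^c\psi_l\ge\omega,\qquad\epsilon_l\downarrow0\, .
$$
On a modification $Y_l$, both $u'_l$ and $\psi_l$ are locally the sum of
a smooth function and $c\log|f|^2$, where $f$ is holomorphic and
$c\ge0$ is rational.

Choose increasing integers $N=N_l$ clearing the denominators. Blow up
further so that the sum of the two ideals defining the poles of $Nu_l'$
and $N\psi_l$ is invertible, and put
$$
u_l=N^{-1}\log(e^{Nu'_l}+e^{N\psi_l})\, .
$$
Then $\psi_l\le u_l\le0$, $u_l\downarrow u$, and $e^{N(\psi_l-u_l)}$ is
smooth on $Y_l$. The form $\beta+\epsilon_l\omega+dd^cu_l$, taken off the
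poles, extends to a smooth closed semipositive form $T_l$ on $Y_l$. The
masses $\int(\omega+T_l)^n$ are bounded, since the $u_l$ are
$C\omega$--psh for a fixed $C$. For $R\ge1$ the function
$$
v_{l,R}=(2N)^{-1}\log(e^{-NR}+e^{N(\psi_l-u_l)})
$$
is smooth on $Y_l$, and $|v_{l,R}|\le R$. Convexity of
$\log(e^x+e^y)$, applied to $u_l+2v_{l,R}$, gives
\begin{equation}\label{posit}
T_l+dd^cv_{l,R}\ge\tfrac12T_l+\tfrac14\mathbf 1_{\{\psi_l\ge-R\}}\,\omega\, .
\end{equation}

We shall use the cutoffs $\chi_{l,k}=(1+\psi_l/k)_+$ and
$\chi_k=(1+\psi/k)_+$. The first is Lipschitz on $Y_l$ and satisfies
$dd^c\chi_{l,k}\ge-C\omega/k$. Integrating by parts, we get
\begin{equation}\label{cln}
\int\pos{\partial\chi_{l,k}}\wedge\gamma^{n-1}
\le\frac Ck\int\omega\wedge\gamma^{n-1}
\end{equation}
for every smooth closed semipositive $(1,1)$--form $\gamma$ on $Y_l$.
Moreover
\begin{equation}\label{bt}
\chi_{l,k}T_l^p\longrightarrow\chi_k\langle T^p\rangle
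\quad\text{weakly on $X$ as $l\to\infty$.}
\end{equation}
Indeed, by plurifine locality we may replace $u_l$ and $u$ by their
maxima with $-k-1$. Then \eqref{bt} is the Bedford--Taylor theorem that
$w_0\,dd^cw_1\wedge\dots\wedge dd^cw_p$ is continuous along uniformly
bounded decreasing sequences of psh functions \cite{BT}.

\begin{lemma}\label{munu}
Let $f_j\in W$ be uniformly bounded real functions with $\cD(f_j)\to0$.
If $f_j\to0$ in $L^1(\mu)$, then $f_j\to0$ in $L^1(m)$.
\end{lemma}

\begin{proof}
Let $f\ge0$ be smooth, $k\ge2R$ and $v=v_{l,R}$. By \eqref{posit},
$$
\tfrac14\chi_{l,R}\,\omega\wedge T_l^{n-1}
\le\tfrac12T_l^n+dd^cv\wedge T_l^{n-1}\, .
$$
Since $T_l+dd^cv\ge0$, we also have
$\int\pos{\partial v}\wedge T_l^{n-1}=-\int v\,dd^cv\wedge T_l^{n-1}\le CR$.
Multiply the first inequality by $\chi_{l,k}f$, integrate by parts, and
use the Cauchy--Schwarz inequality and \eqref{cln}. Letting
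$l\to\infty$ and then $k\to\infty$, we obtain from \eqref{bt}
$$
\int\chi_Rf\,d\nu\le4\int f\,d\mu+C\sqrt{R\,\cD(f)}\, .
$$
By approximation this applies to $f=f_j^2$. Since $\chi_R\uparrow1$
a.e., the lemma follows.
\end{proof}

The next proposition replaces the theorem on weakly holomorphic
subbundles. It does not assume stability.

\begin{proposition}\label{compact}
Let $s_j\in W$ be selfadjoint, with $|s_j|\le\tau_j\to\infty$ and
$M(s_j)\le C\tau_j$. Then a subsequence of $s_j/\tau_j$ converges in
$L^1(m)$ to
$$
\sigma=\sum_{a=1}^bc_a(\pi_a-\pi_{a-1})\, .
$$
Here $c_1<\dots<c_b$ are constants, and the $\pi_a$ are the
$h_0$--orthogonal projections onto saturated Higgs subsheaves
$0=\cF_0\subsetneq\dots\subsetneq\cF_b=E$. Furthermore,
$$
w(\sigma):=-\sum_{a<b}(c_{a+1}-c_a)\,e(\cF_a)
\le\limsup_j M(s_j)/\tau_j\, .
$$
\end{proposition}

\begin{proof}
After replacing $\tau_j$ by $\tau_j+1$ we may take the $s_j$ smooth. Put
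$\sigma_j=s_j/\tau_j$, and note that $Q(s_j)\le C\tau_j$.

\textit{Step 1: change of the potential.} By \eqref{bt} we can choose
$l=l(j)\ge j$ so that
$$
\int T_l^n\ge\tfrac12\mu(X),\qquad
\int\chi_{l,\tau_j}\,q(s_j)\wedge T_l^{n-1}\le C\tau_j\, .
$$
Weak convergence of measures is uniform on compact sets of continuous
functions. So we can also require that
\begin{equation}\label{diag}
\Big|\int f\chi_{l,k}T_l^n-\int f\chi_k\,d\mu\Big|\le1/j
\end{equation}
for all integers $k\le j$ and all $f$ on $X$ whose sup norm and
Lipschitz constant are at most $j(1+\|\sigma_j\|_{C^1})$.

Let $\alpha_0$ be $T_l$ plus a small multiple of a K\"ahler form on
$Y_l$. If the multiple is small enough, the masses remain bounded, and
\eqref{q1} and \eqref{cln} give $Q_0(\chi_{l,\tau_j}s_j)\le C\tau_j$.
Apply Proposition \ref{transfer} to $\chi_{l,\tau_j}s_j$, with
$$
A=R=R_j:=\tau_j^{1/3},\qquad v=v_{l,R_j},
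$$
and divide the resulting section by $\tau_j$. Using \eqref{q1} we obtain
Lipschitz sections $\sigma'_j$ on $Y_l$ with $|\sigma_j'|\le3$ and
\begin{gather}
\int q(\rho\sigma'_j)\wedge\alpha_1^{n-1}\le C\rho
\qquad(0<\rho\le\tau_j),\label{en}\\
\int|\sigma'_j-\chi_{l,\tau_j}\sigma_j|\,T_l^n\longrightarrow0\, .
\label{close}
\end{gather}

\textit{Step 2: the filtration.} In this step ``a.e.'' refers to
$\omega^n$. Put $\widehat\sigma_j=\chi_{l,R_j}\sigma'_j$. By
\eqref{posit}, \eqref{cln}, \eqref{en} and \eqref{q1},
$$
\int q(\rho\widehat\sigma_j)\wedge\omega^{n-1}\le C\rho+C\rho^2/R_j\, .
$$
Analytic sets are removable for bounded Sobolev functions. So the case
$\rho=1$ shows that $\widehat\sigma_j$ is bounded in the usual space
$W^{1,2}(X,\omega)$. A subsequence converges weakly and a.e.\ to some
$\sigma$. Since $\chi_{l,R_j}\to1$ a.e., also $\sigma'_j\to\sigma$ a.e.
By lower semicontinuity,
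$\int q(\rho\sigma)\wedge\omega^{n-1}\le C\rho$ for all $\rho>0$.

For $x\ge0$ we have $\rho\Psi(\rho x)\to\infty$ as $\rho\to\infty$.
Hence the entries $a_{ik}$ of $D''\sigma$ with $\lambda_i\ge\lambda_k$
vanish a.e. It follows that $\db\tr\sigma^p=0$ for all $p$, so $\sigma$
has constant eigenvalues $c_1<\dots<c_b$. It also follows that the
spectral projection $\pi_a\in W^{1,2}$ for $c_1,\dots,c_a$ satisfies
$(\Id-\pi_a)D''\pi_a=0$. By \cite[\S7]{UY}, an orthogonal projection
$\pi$ of class $W^{1,2}$ with $(\Id-\pi)\db\pi=0$ is a.e.\ the
projection onto a saturated coherent subsheaf. This gives the $\cF_a$,
and they are $\varphi$--invariant. From now on $\sigma$ denotes the
representative which is smooth on a dense Zariski open set $U$.

\textit{Step 3: convergence in $L^1(\mu)$.} Fix an integer $k$ and a
function $\vartheta\in C_c^\infty(U)$ with $0\le\vartheta\le1$. Let $G$
be smooth and convex, constant on $(-\infty,-k-1]$, with $G(x)=x$ for
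$x\ge-k$. Put
$$
g_l=G(u_l),\qquad g=G(u),\qquad\gamma_l=C_1\omega+dd^cg_l\, .
$$
The form $\gamma_l$ is smooth on $Y_l$. For a large fixed $C_1$ we have
$\gamma_l\ge\omega$ everywhere. Once $R_j>k$, we also have
$T_l\le\gamma_l\le C\alpha_1$ on $\{\chi_{l,k}>0\}$. By \eqref{cln} and
\eqref{en}, the functions $f_j=\vartheta\chi_{l,k}|\sigma'_j-\sigma|$
therefore satisfy $\int\pos{\partial f_j}\wedge\gamma_l^{n-1}\le C$.

We show by induction on $p$ that
$$
I_p(j):=\int f_j\,\gamma_l^p\wedge\omega^{n-p}\longrightarrow0\, .
$$
The case $p=0$ is Step 2. Let $g^\flat\ge g$ be a smooth function on $X$
with $\gamma^\flat=C_1\omega+dd^cg^\flat\ge0$, and let
$\Omega_l=\gamma_l^p\wedge\omega^{n-1-p}\le\gamma_l^{n-1}$. Writing
$\gamma_l=\gamma^\flat+dd^c(g_l-g^\flat)$ and integrating by parts, we get
$$
I_{p+1}(j)\le C(g^\flat)\,I_p(j)
+C\Big(\int(g^\flat-g_l)(\gamma_l-\gamma^\flat)\wedge\Omega_l\Big)^{1/2}.
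$$
By the Bedford--Taylor theorem, the last integral has a limit which is
at most
$$
\int(g^\flat-g)(C_1\omega+dd^cg)^{p+1}\wedge\omega^{n-1-p}\, .
$$
There is a sequence of such functions $g^\flat$ decreasing to $g$
\cite{BK}, so this bound is arbitrarily small. This completes the
induction.

Thus $\int f_jT_l^n\to0$. Since $\chi_{l,\tau_j}\ge1-k/\tau_j$ on
$\{\chi_{l,k}>0\}$, it follows from \eqref{close} that
$\int\vartheta\chi_{l,k}|\sigma_j-\sigma|\,T_l^n\to0$. By \eqref{diag},
$\int\vartheta\chi_k|\sigma_j-\sigma|\,d\mu\to0$. As $\mu$ has no mass
on pluripolar sets, and $k$ and $\vartheta$ are arbitrary,
$\sigma_j\to\sigma$ in $L^1(\mu)$.

\textit{Step 4: convergence in $L^1(m)$, and the degrees.} Pass to a
modification on which the $\cF_a$ become subbundles, so that $\sigma$ is
smooth. Let $H_\rho=h_0e^{\rho\sigma}$. The operator $D''$ on $E$ is
block triangular for the eigenspaces of $\sigma$. Conjugation by the
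isometry $e^{\rho\sigma/2}:(E,H_\rho)\to(E,h_0)$ multiplies its
off-diagonal blocks by $e^{\rho(c_a-c_{a'})/2}$, $a<a'$. So, as
$\rho\to\infty$, the conjugated curvature converges uniformly to that of
the graded Higgs bundle. Consequently (cf.\ \cite{HK})
$$
|L_{H_\rho}(\xi)|\le C\int|\xi|_{H_\rho}\,dm,\qquad
\frac d{d\rho}M(H_\rho)=L_{H_\rho}(\sigma)\longrightarrow w(\sigma)\, .
$$

By Step 3 we can choose $\rho_j\le\tau_j$ tending to infinity so slowly
that the uniformly bounded functions
$d_j=\rho_j^{-1}d(H_{\rho_j},h_0e^{\rho_j\sigma_j})$ tend to zero in
$L^1(\mu)$. By \eqref{q1}, \eqref{cocycle} and \eqref{q2},
$$
\frac{M(s_j)}{\tau_j}\ge\frac{M(\rho_j\sigma_j)}{\rho_j}
\ge w(\sigma)+o(1)-C\int d_j\,dm+\frac{\rho_j}2\cD(d_j)\, .
$$
Hence $\cD(d_j)\to0$, and Lemma \ref{munu} gives $d_j\to0$ in $L^1(m)$.
The last display now yields the bound on $w(\sigma)$. The convergence
follows from $|\sigma_j-\sigma|\le d_j$.
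\end{proof}

\begin{corollary}\label{poincare}
Let $f_j\in W$ be uniformly bounded real functions with $\cD(f_j)\to0$,
and let $\overline f_j$ be their $m$--averages. Then
$f_j-\overline f_j\to0$ in $L^1(m)$.
\end{corollary}

\begin{proof}
We may assume $|f_j|\le1$. For the trivial line bundle
$M(f)=\frac12\cD(f)$. Choose $\tau_j\to\infty$ with
$\tau_j\cD(f_j)\le1$, and apply Proposition \ref{compact} to
$\tau_jf_j$. Every subsequence of $f_j$ then has a further subsequence
converging to a constant.
\end{proof}

\section{Hermitian Yang--Mills--Higgs metric on a stable Higgs sheaf}

\begin{lemma}\label{compare}
Let $h$ and $h'=he^\sigma$ be $T$--admissible with mean curvatures $K$
and $K'$. Then for $0<k<\infty$
$$
\int q_h(\sigma^{(k)})\wedge\Theta\le\int\tr((K'-K)\sigma^{(k)})\,dm
\le k(\|K\|_1+\|K'\|_1)\, ,
$$
and $\min(|\sigma|,k)\in W$. If $h=h_0e^s$, then $s^{(k)}\in W$ and
$M(s^{(k)})\le k\|K\|_1$.
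\end{lemma}

\begin{proof}
Let $\eta=\eta_l$ be common cutoffs, so that $|\sigma|\le Cl$ on
$\{\eta>0\}$. Insert $\xi=\eta^2\sigma^{(k)}$ in \eqref{diff}. By
\eqref{q4},
\begin{multline*}
\int\eta^2q_h(\sigma^{(k)})\wedge\Theta
\le\int\eta^2\tr((K'-K)\sigma^{(k)})\,dm\\
+2\int\eta\min(|\sigma|,k)\,\big|\partial|\sigma|\big|\,
|\partial\eta|\,d\nu\, .
\end{multline*}
Let $Z_l=\int\eta^2\big|\partial|\sigma|\big|^2d\nu$. Taking $k=\infty$
and using \eqref{q2}, we get $Z_l\le Cl+Cl\sqrt{Z_l\cD(\eta_l)}$. So
$Z_l=O(l)$ by $\mathbf{A_2}$. For finite $k$ the last term of the display
is at most $2k\sqrt{Z_l\cD(\eta_l)}$, which tends to zero. Fatou's lemma
gives the inequality.

The functions $\eta_l\min(|\sigma|,k)$ now have bounded energy, so their
limit lies in $W$. The last assertion follows in the same way from the
pair $(h_0,h)$, since $h_0$ has mean curvature $K_0$.
\end{proof}

For the rest of this section $(\cE,\varphi)$ is $T$--stable. We call
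$h=h_0e^s$ \textit{normalized} if $0$ is a median of $\tr s$ with respect
to $m$. This can be arranged by a constant factor, which does not change
the mean curvature.

\begin{lemma}\label{tight}
Let $h_j=h_0e^{s_j}$ be normalized $T$--admissible metrics whose mean
curvatures satisfy $\|K_j\|_1\to0$. Then
\begin{equation}\label{tightness}
\lim_{k\to\infty}\limsup_{j\to\infty}m\{|s_j|>k\}=0\, ,
\end{equation}
and a subsequence converges a.e.\ to a metric.
\end{lemma}

\begin{proof}
If \eqref{tightness} fails, then $m\{|s_j|>k_j\}\ge\delta>0$ along a
subsequence, with $k_j\to\infty$. By Lemma \ref{compare},
$M(s_j^{(k_j)})\le o(k_j)$. Proposition \ref{compact} gives a limit
$\sigma$ of $s_j^{(k_j)}/k_j$ with $w(\sigma)\le0$. Stability forces
$\sigma=c\cdot\Id$, and the normalization forces $c=0$. But
$|s_j^{(k_j)}/k_j|=1$ on a set of measure at least $\delta$, a
contradiction.

Let $d_{ij}=\min(d(h_i,h_j),1)$. The averages $\overline d_{ij}$ are the
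distances for a complete metric defining convergence in measure. If no
subsequence converges, we may assume that $\overline d_{ij}\ge\delta>0$
for all $i\ne j$. By Lemma \ref{compare} and \eqref{q2},
$\cD(d_{ij})\to0$ as $i,j\to\infty$. So Corollary \ref{poincare} gives
$m\{d_{ij}<\delta/2\}\to0$ for $i\neq j$.

Fix $k$ with $m\{|s_j|\le k\}\ge\frac34m(X)$ for large $j$. Given $N$,
take $N$ sufficiently large indices. Then there is a point at which all
the corresponding $d_{ij}$ are at least $\delta/2$, and at least $N/2$
of the $s_j$ have norm at most $k$. A ball of radius $k$ in
$\mathrm{GL}(r,\mathbb C)/\mathrm U(r)$ is compact, so this is impossible
for large $N$.
\end{proof}

\subsection*{Existence}
For $\epsilon>0$ we minimize
$M_\epsilon(s)=M(s)+\frac\epsilon2\int|s|^2dm$ over selfadjoint $s\in W$.
Let $C_2=\sup|K_0|+1$. By \eqref{q3}, truncation at $C_2/\epsilon$ does
not increase $M_\epsilon$. So there is a minimizing sequence with
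$|s|\le C_2/\epsilon$ and with $Q$ bounded. By \eqref{cocycle}, $M$ is
convex along the pointwise geodesics $he^{t\sigma}$. By nonpositive
curvature, the value of $M_\epsilon$ at the midpoint of $h$ and $h'$ is
therefore at most
$$
\tfrac12M_\epsilon(h)+\tfrac12M_\epsilon(h')
-\frac\epsilon8\int d(h,h')^2dm\, .
$$
Hence the sequence is Cauchy in $L^2(m)$. Its limit $s_\epsilon$ lies in
$W$, and it is a minimizer by weak lower semicontinuity. The first
variation, computed from \eqref{cocycle}, says that $h_0e^{s_\epsilon}$
has mean curvature $-\epsilon s_\epsilon$.

We have $M(s_\epsilon)\le M_\epsilon(0)=0$ and
$|\epsilon s_\epsilon|\le C_2$. By Proposition \ref{compact} and
stability, $\epsilon s_\epsilon\to c\cdot\Id$ in $L^1(m)$ along a
sequence $\epsilon\to0$. Testing with $\Id$ gives
$\int\tr s_\epsilon\,dm=0$, so $c=0$. After normalizing we have metrics
$h_j=h_0e^{s_j}$ with
$$
s_j\in W,\qquad|K_j|\le C_2,\qquad\|K_j\|_1\to0\, .
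$$
By Lemma \ref{tight} we may assume that $h_j\to h=h_0e^s$ a.e. Lemma
\ref{compare} and lower semicontinuity give $s^{(k)}\in W$ and
$$
Q(s^{(k)})\le C_2\int\min(|s|,k)\,dm=o(k)\, .
$$
By \eqref{q2}, $h$ is thus $T$--admissible, with $\eta_k=(1-|s|/k)_+$.

It remains to pass to the limit in the equation. Fix $k$, write
$a_j=a_{h_j}$, and put $\Omega_j=\{|s|<k,\ |s_j|<k+2\}$. If
$h_j=h_ie^\sigma$, then $a_j-a_i=e^{-\sigma}D'_{h_i}e^\sigma$. So Lemma
\ref{compare}, with truncation at $2k+4$, gives
$$
\int_{\Omega_i\cap\Omega_j}|a_i-a_j|^2d\nu
\le C_k(\|K_i\|_1+\|K_j\|_1)\, .
$$
The derivatives of $s_i^{(k+2)}$ converge weakly to that of $s^{(k+2)}$.
Hence $\mathbf 1_{\Omega_i}a_i$ converges weakly to
$\mathbf 1_{\{|s|<k\}}a_h$, and
\begin{equation}\label{strong}
\int_{\Omega_j}|a_h-a_j|^2d\nu\le C_k\|K_j\|_1\longrightarrow0\, .
\end{equation}
Let $\xi\in W$ vanish on $\{|s|\ge k\}$, and put
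$\zeta_j=\min(1,(k+2-|s_j|)_+)$. Then
$|L_{h_j}(\zeta_j\xi)|\le C\|K_j\|_1\to0$. In $L_{h_j}(\zeta_j\xi)$, the
term containing $\db\zeta_j$ is bounded by a multiple of the integral of
$|a_j|^2$ over $\Omega_j\cap\{|s_j|>k+1\}$. The measure of this set tends
to zero, so the term does too, by \eqref{strong}. The other terms
converge to $L_h(\xi)$, again by \eqref{strong}. Thus $L_h(\xi)=0$, and
$h$ is a hermitian Yang--Mills--Higgs metric.

\subsection*{Uniqueness}
Let $h$ and $h'=he^\sigma$ be two solutions. Lemma \ref{compare} gives
$D''\sigma=0$. Therefore $D'_he^{t\sigma}=0$ for all $t$, and
$a_h=a_{h'}$. By Corollary \ref{poincare}, applied to $\min(|\sigma|,k)$
and then to $\eta_l\tr\sigma$, the functions $|\sigma|$ and $\tr\sigma$
are constant. So all the $he^{t\sigma}$ are $T$--admissible solutions. Up
to this point we have not used stability.

Let $\sigma^0$ be the trace-free part of $\sigma$. Any constant multiple
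of $he^{j\sigma}$ has distance at least $j|\sigma^0|$ from $h$. So
\eqref{tightness} gives $\sigma^0=0$, and $h'$ is a constant multiple of
$h$.

\subsection*{Regularity}
Consider a ball relatively compact in an open set where $\cE$ is locally
free and $T$ is a K\"ahler form. Test the equation of $h_j$ with
$\zeta s_j^{(k)}/k$, where $\zeta\ge0$ is smooth, and let $k\to0$. By
\eqref{q4}, the $T$--Laplacian of $|s_j|$ is weakly bounded below there,
uniformly in $j$. We also have $\cD(\min(|s_j|,k))\le Ck$. Together with
\eqref{tightness} and the Poincar\'e inequality of the ball, this bounds
the volume of $\{|s_j|>k\}$ in the ball by $C/k$. So $|s_j|$ is bounded
in $L^{1/2}$. The local maximum principle \cite[Theorem 4.1]{HL} shows
that $s$ is locally bounded.

Thus $h$ is locally of class $W^{1,2}$, both $h$ and $h^{-1}$ are locally
bounded, and $\Lambda_TF_h$ is locally bounded in the weak sense. By
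\cite[Proposition 1]{BS} such a metric is of class $C^{1,\alpha}$.
Schauder theory makes it smooth.

\subsection*{The case of a K\"ahler form}
Suppose that $T$ is a K\"ahler form on the original manifold, and let $h$
be the metric of \cite[Theorem 3.1]{BiS}. Let $D$ be the exceptional
divisor of $\pi$. Then $\deg_T\cO(D)=0$, and $h$ is a smooth solution of
\eqref{hym} off $D$. The curvature of $h$ is square integrable, and its
contraction is bounded. So local holomorphic sections of $\cE$ and of
$\cE^\vee$ have locally bounded norm \cite[Theorem 2]{BS}. The former
generate $E$. The latter generate a subsheaf of $E^\vee$ containing
$t_D^NE^\vee$ for some $N$. Hence
$d(h_0,h)\le C(1-\log|t_D|^2)$. By Lemma \ref{cutoff}, $h$ is
$T$--admissible, and uniqueness gives Theorem \ref{main}(3).

\section{Polystable Higgs sheaves and tensor products}\label{poly}

We now finish the proof of Theorem \ref{main}.

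Let $(\cE,\varphi)$ be $T$--polystable, with stable subbundles $E_a$. The
direct sum $h$ of their metrics is a $T$--admissible solution on
$\bigoplus E_a$, with cutoffs $\eta_k$. The determinant of
$\bigoplus E_a\to E$ vanishes on a divisor $D$, and $\deg_T\cO(D)=0$
because all $e(E_a)$ vanish. Smooth background metrics on the two bundles
have distance at most $C(1-\log|t_D|^2)$. So $h$ is a $T$--admissible
solution on $E$, with the cutoffs $\eta_k\theta_k$, where $\theta_k$ is
as in Lemma \ref{cutoff}.

Conversely, let $h$ be a $T$--admissible solution, and let $\cF$ be a
saturated Higgs subsheaf. We may assume that it is a subbundle $F$. Let
$p$ be the $h$--orthogonal projection onto $F$, and put
$f=\log\det(h|_F/h_0|_F)$. For smooth metrics, the Gauss--Codazzi formula
\cite[Lemma 3.2]{Si} gives, for real functions $\zeta$,
\begin{equation}\label{gc}
L_h(\zeta p)=\int\zeta\kappa\,dm
+\mathrm{Re}\int\ii\partial f\wedge\db\zeta\wedge\Theta
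+\int\zeta|D''p|_h^2\,d\nu\, .
\end{equation}
Here $\kappa$ is a bounded function determined by $h_0|_F$, with
$\int\kappa\,dm=e(\cF)$. By approximation and locality, \eqref{gc} holds
for our $h$ and all $\zeta\in\eta_kW$, and its left-hand side is then
zero.

On $\{\eta_k>0\}$ we have $|f|\le Ck$. Taking $\zeta=\eta_k^2(f+Ck)\ge0$
and using $\mathbf{A_2}$, we get $\int\eta_k^2|\partial f|^2d\nu=O(k)$.
So for $\zeta=\eta_k^2$ the middle term in \eqref{gc} tends to zero.
Therefore
$$
\int|D''p|_h^2\,d\nu\le-e(\cF)\, .
$$
Thus $e(\cF)\le0$, and $D''p=0$ in the case of equality. In that case all
the $he^{tp}$ are $T$--admissible solutions. If the solution is unique up
to scale, equality is therefore impossible for $0<\rk\cF<r$. This
completes part (2).

For part (1) we must produce coherent complements. Suppose that
$\cF_1,\dots,\cF_a$ are nonzero saturated Higgs subsheaves with
$e(\cF_i)=0$, which are a.e.\ pairwise $h$--orthogonal and have total
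rank less than $r$. Let $p$ be the sum of their projections. Then
$he^{tp}=h_0e^{s_t}$ is a solution, so $M(s_t^{(rt)})\le0$ by Lemma
\ref{compare}. By linear algebra, $s_t/t\to\Id-\pi'$ a.e.\ as
$t\to\infty$, where $\pi'$ is the $h_0$--orthogonal projection onto
$\ker p$. The same holds for $s_t^{(rt)}/t$. Proposition \ref{compact}
shows that $\ker p$ agrees a.e.\ with a saturated Higgs subsheaf $\cF'$
with $e(\cF')\ge0$. Hence $e(\cF')=0$.

Let $\cF_{a+1}\subset\cF'$ be a nonzero saturated Higgs subsheaf of least
rank with $e(\cF_{a+1})=0$. The subbundle it defines is $T$--stable.
Starting from $a=0$ and $\cF'=E$, we continue until the ranks add up to
$r$. The sum is direct a.e., hence generically. So $(\cE,\varphi)$ is
$T$--polystable, and Theorem \ref{main} is proved. \qed

\medskip

As in \cite[\S4]{BiS}, the correspondence has an algebraic consequence.

\begin{corollary}
If $(\cE,\varphi)$ and $(\cE',\varphi')$ are $T$--polystable, then so is
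$(\cE\otimes\cE')/\text{\rm torsion}$, with the Higgs field
$\varphi\otimes\Id+\Id\otimes\varphi'$.
\end{corollary}

\begin{proof}
Let $h$ and $h'$ be solutions on a common modification. Then $h\otimes h'$
is $T$--admissible. Partial traces commute with $D''$, so
$L_{h\otimes h'}(\xi)=L_h(\tr_{E'}\xi)+L_{h'}(\tr_E\xi)$. Hence
$h\otimes h'$ is a solution, and Theorem \ref{main}(1) applies.
\end{proof}

\begin{remark}\label{sharp}
The theorem fails without the hypothesis $\langle T^n\rangle\neq0$. On
$\mathbb P^1\times\mathbb P^1$ let $T$ be the pull-back of a K\"ahler
form from the first factor. Then \eqref{hym} says that the curvature
vanishes along the fibers of the first projection. Line bundles are
$T$--stable, but every smooth function $f$ on the first factor gives a
solution $e^f$ on the trivial line bundle. An ample line bundle has no
$T$--admissible solution at all, because \eqref{gc} with $F=E$ would
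force its degree to vanish.
\end{remark}

\end{document}
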